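\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\title{On Complementary Pivoting in Markets with Production:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garg and Vazirani studied Arrow-Debreu markets in which both utilities and production are separable, piecewise-linear and
concave (SPLC). Under three sufficiency conditions, they showed that the equilibria are exactly the solutions of a linear
complementarity problem (LCP), and that Lemke's algorithm solves this LCP. Existence, rationality, membership in PPAD and
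oddness of the number of equilibria follow.

We give a short proof of this theorem, for the same LCP and under the same conditions. It rests on one lemma: in a
balanced state of the market, either all prices are positive or all are zero. Applied to an equilibrium, the lemma shows
that the LCP is exact. Applied to the limit of a ray, it shows that the algorithm converges. The only outside results used
are the standard facts about Lemke's algorithm on a general LCP.
\end{abstract}

\section{Introduction}\label{sec.intro}
Eaves \cite{eaves76} computed equilibria of linear exchange markets by Lemke's algorithm \cite{lemke}, and Garg, Mehta,
Sohoni and Vazirani \cite{GMSV} did the same for SPLC utilities. Garg and Vazirani \cite{GV} then added SPLC production.
Their main theorem concerns markets satisfying {\em no production out of nothing}, {\em strong connectivity} and {\em
enough demand}. It says that an explicit LCP captures exactly the equilibria of such a market, up to scaling, and that
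this LCP has no secondary rays, so that Lemke's algorithm ends at an equilibrium. Consequently a rational equilibrium
exists, finding one is in PPAD, and a non-degenerate market has an odd number of them.

We reprove all of these statements (Theorems \ref{thm.lcp}, \ref{thm.alg} and \ref{thm.odd}). The hardness result, the
strongly polynomial special cases and the irrational example in \cite{GV} are separate results, which we do not revisit.

\subsection{Salient features}
The hard part of the theorem is the absence of secondary rays. In \cite{GV}, the proof splits according to whether all,
none or some of the prices grow along the ray. The last case splits into three again, according to which agents are
non-satiated by the goods whose prices stay fixed. Positivity of equilibrium prices has a separate proof.

We show that the two questions have a common answer. Move to infinity along a ray, and rescale the prices so that they
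converge. The money left unspent is bounded, so it vanishes after rescaling. The limit is therefore an equilibrium, except
that some prices may be zero. One price is indeed zero, because some good is unsold and stays at its price floor. The
lemma that makes equilibrium prices positive now forces every limit price to be zero. So no price grows along the ray,
and it follows quickly that the ray is the primary one.

The limit has to be taken in {\em amounts} of goods, although the LCP is written in {\em money}. In money variables the
limit solves the homogeneous LCP, which has spurious solutions, as observed in \cite{GV}. Money does not record how much
of a free good is used. Amounts do, and this is the information that the enough demand condition needs.

Two conventions shorten the rest. We choose units in which every production step loses material. One identity then bounds
all amounts, and there is no need to follow production chains or to truncate infinite segments. We also treat utility
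segments and production segments as arcs of one network, so that one pair of complementarity conditions serves both
agents and firms.

\subsection{Related work}
The LCP is that of \cite{GV}, which builds on \cite{eaves76,GMSV}. In particular, the money variables, the linear
expression for profit and the price floor at which no production pays all come from these papers. Lemma \ref{lem.surplus},
the closing step of Lemma \ref{lem.ray} and the parity count also have counterparts in \cite{GV}. The LCP approach was later
extended to Leontief-free markets \cite{GMV} and to mixed manna \cite{CGMM}.

The simplest earlier proof of rationality and PPAD-membership that we know is by Filos-Ratsikas, Hansen, H{\o}gh and
Hollender \cite{FHHH}, and it covers more general markets than those treated here. It avoids secondary rays by using a
general optimization gate, constructed in that paper, and the equality of PPAD with Linear-FIXP \cite{EY}. It does not
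address the convergence of Lemke's algorithm. Our proof needs neither tool, and it also yields the algorithm and oddness.

Several ingredients below are classical. Passing from a quasi-equilibrium to an equilibrium by a connectivity assumption
goes back to McKenzie \cite{mckenzie} and Debreu \cite{debreu}, and in graph form to Maxfield \cite{maxfield}; Lemma
\ref{lem.key} is an argument of this kind. The change of units is the relabeling used for generalized flows \cite{GPT}.
An agent is viewed as a producer of utility in the reductions of \cite{JV,GV}. Our contribution is to apply the
quasi-equilibrium argument to the limit of a ray, in place of the case analysis.

\subsection{Organization of the paper}
Section \ref{sec.model} gives the model and the three conditions. Section \ref{sec.char} proves the key lemma and
characterizes equilibria. Section \ref{sec.lcp} shows that the LCP is exact, and Section \ref{sec.alg} proves convergence
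and its consequences. Appendix \ref{sec.lemke} states what we use about Lemke's algorithm.

\section{Markets with SPLC Utility and SPLC Production}\label{sec.model}
An Arrow-Debreu market \cite{AD}, denoted $\CM$, has a set $\CG$ of $n$ goods, a set $\CA$ of agents and a set $\CF$ of
firms. Agent $i$ owns $w^i_j\ge0$ units of good $j$ and a share $\theta^i_f\ge0$ of the profit of firm $f$, where
$\sum_i\theta^i_f=1$. The total endowment $W_j=\sum_i w^i_j$ of each good is positive (it is normalized to $1$ in
\cite{GV}). Put $W=\sum_jW_j$. Firm $f$ produces a single good $j_f$.

The utility of an agent, and likewise the output of a firm, is a sum of functions of one good each. These functions are
non-decreasing, concave, piecewise-linear and zero at zero. Each is given by the slopes and lengths of its {\em segments},
the last length being infinite. All finite data are rational. Since slopes decrease, the problem of an agent or a firm is
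a linear program in the amounts placed on the segments.

An {\em equilibrium} consists of non-negative prices, not all zero, a profit-maximizing plan for each firm and a
utility-maximizing affordable bundle for each agent, such that supply equals demand for every good.

We view $\CM$ as a network on the nodes $\CG\cup\CA$, with one arc $e$ for each segment of positive slope. We write $a_e>0$
for its slope and $\ell_e\in(0,\infty]$ for its length. A segment of agent $i$ for good $j$ is a {\em consumption arc}
$e=(j,i)$. A segment of firm $f$ for input $j$ is a {\em production arc} $e=(j,j_f)$, and we write $e\in f$. Parallel arcs
are allowed. An agent or firm is {\em non-satiated} by good $j$ if it has an arc of infinite length out of $j$.

\subsection{Sufficiency conditions}
We assume throughout the following three conditions from \cite{GV}.

\begin{definition}[No production out of nothing]
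The slopes along every cycle of production arcs have product less than $1$.
\end{definition}

\begin{definition}[Strong connectivity]
For $h,h'\in\CA\cup\CF$, write $h\to h'$ if $h$ owns or produces a good by which $h'$ is non-satiated. Every agent can be
reached from every other agent by a sequence of such steps.
\end{definition}

\begin{definition}[Enough demand]
For every good $j$, the consumption arcs out of $j$ have total length greater than $W_j$.
\end{definition}

\begin{lemma}\label{lem.units}
The units of the goods can be changed, in polynomial time, so that $a_e<1$ on every production arc.
\end{lemma}
\begin{proof}
Let $D$ be the product of the denominators of the production slopes. A simple cycle has product at most $1-1/D$. Its
product stays below $1$ when every slope is multiplied by $\kappa=1+1/(nD)$, because $\kappa^n\le\exp(1/D)$. Let
$c_j\ge1$ be the largest value of $\prod_e\kappa a_e$ over production walks starting at $j$, including the empty walk. It
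is attained on a simple path, and the Bellman-Ford algorithm finds it. Every production arc $e=(j,k)$ has $c_j\ge\kappa
a_ec_k$. Count one old unit of good $j$ as $c_j$ new units. The slope of $e$ becomes $a_ec_k/c_j\le1/\kappa$.
\end{proof}

A change of units preserves the equilibria and the three conditions. From now on we use these units.

\section{Equilibrium Characterization}\label{sec.char}
Give every node $v$ a price $p_v\ge0$. For an agent $i$, think of $p_i$ as what she pays for a marginal unit of utility.
The {\em margin} of an arc $e=(j,v)$ is $g_e=a_ep_v-p_j$. A {\em state} $(p,x)$ consists of such prices and of finite
amounts $x_e\in[0,\ell_e]$ satisfying
\begin{equation}\label{eq.opt}
x_e>0\ \Rightarrow\ g_e\ge0,\qquad\qquad x_e<\ell_e\ \Rightarrow\ g_e\le0 .
\end{equation}
Equivalently, $x_e$ maximizes $g_ex_e$ over $[0,\ell_e]$. Arc $e$ is {\em used} if $x_e>0$, and {\em full} if
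$x_e=\ell_e$. Define the {\em unsold amount} $u_j$ of good $j$, and the {\em income} $m_i$ and {\em surplus} $s_i$ of agent
$i$, by
\[
u_j=W_j+\sum_{e\text{ into }j}a_ex_e-\sum_{e\text{ out of }j}x_e,
\]
\[
m_i=\sum_jw^i_jp_j+\sum_f\theta^i_f\sum_{e\in f}g_ex_e,\qquad\qquad s_i=m_i-\sum_{e=(j,i)}p_jx_e .
\]
Every term of $m_i$ is non-negative. Summing these definitions gives conservation of money and of material:
\begin{gather}
\sum_is_i=\sum_jp_ju_j, \label{eq.money}\\
\sum_ju_j+\sum_{e\text{ consumption}}x_e+\sum_{e\text{ production}}(1-a_e)x_e=W. \label{eq.mass}
\end{gather}
Call a state {\em balanced} if $u_j\ge0$ for all goods and $s_i=0$ for all agents.

\begin{lemma}[All or nothing]\label{lem.key}
If one node has price zero in a balanced state, then all nodes do.
\end{lemma}
\begin{proof}
We first find an agent of price zero. If the given node is not an agent, then the set $Z$ of goods of price zero is
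non-empty. By (\ref{eq.opt}), a used arc that ends in $Z$ also starts in $Z$. Since $a_e<1$ on such arcs, production cannot
increase the total amount of the goods in $Z$. As $u\ge0$, the consumption arcs out of $Z$ therefore carry at most
$\sum_{j\in Z}W_j$. By enough demand one of them, say $(j,i)$, is not full, and (\ref{eq.opt}) gives $p_i=0$.

Now zero prices spread by two rules.
\begin{itemize}
\item If agent $i$ has price zero, then so do the goods she owns. Indeed, by (\ref{eq.opt}) she buys only goods of price
zero, so $m_i=s_i=0$.
\item If good $j$ has price zero, then so does the head of every infinite arc out of $j$, since such an arc is not full.
\end{itemize}
Give each firm the price of its output. By these rules, if $h\to h'$ and $h$ has price zero, then so does $h'$. By strong
connectivity all agents have price zero. Every good has an owner, so all goods have price zero too.
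\end{proof}

\begin{lemma}\label{lem.char}
The equilibria of $\CM$ are exactly the balanced states with $p\ne0$, once the agents' prices are dropped.
\end{lemma}
\begin{proof}
Let $(p,x)$ be balanced with $p\neq0$. All prices are positive by Lemma \ref{lem.key}, so $u=0$ by (\ref{eq.money}). By
(\ref{eq.opt}), each firm maximizes its profit and each agent $i$ maximizes $p_i\cdot\text{utility}-\text{cost}$; segments
of slope zero would only add cost. Any bundle of higher utility thus costs more than hers, which costs exactly her income.
So we have an equilibrium.

Conversely, take an equilibrium and let $x$ be its amounts on the arcs. Leaving out the segments of slope zero gives
$u\ge0$. Firms maximize profit, so they spend nothing on those segments and (\ref{eq.opt}) holds on production arcs. Every
agent has an arc that is not full. This follows from strong connectivity if there are two or more agents, and from
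(\ref{eq.mass}) and enough demand if there is only one. Hence she spends all her income on arcs, that is, $s_i=0$. Let $p_i$
be the largest ratio $p_j/a_e$ over her used arcs $e=(j,i)$, or $0$ if there are none. An arc of hers with a smaller ratio
must be full, or she would gain by moving money to it. This is (\ref{eq.opt}) on consumption arcs.
\end{proof}

\section{Non-Homogeneous LCP}\label{sec.lcp}
The conditions above become linear in the variables $b_e=p_jx_e$ and $r_e=g_ex_e$, the money spent and the profit made on
the arc $e=(j,v)$. Write $\alpha\perp\beta$ for ``$\alpha\ge0$, $\beta\ge0$ and $\alpha\beta=0$'', and let $1/\infty=0$.
The {\em augmented LCP} has one more variable $z\ge0$, and the conditions
\begin{align}
\forall e=(j,v):&& b_e\ &\perp\ p_j+r_e/\ell_e-a_ep_v, \label{eq.b}\\
\forall e=(j,v):&& r_e\ &\perp\ p_j-b_e/\ell_e, \label{eq.r}\\
\forall j\in\CG:&& p_j-1\ &\perp\ W_jp_j+\sum_{e\text{ into }j}(b_e+r_e)-\sum_{e\text{ out of }j}b_e, \label{eq.good}\\
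\forall i\in\CA:&& p_i\ &\perp\ z+\sum_{e\text{ into }i}b_e-\sum_jw^i_jp_j-\sum_f\theta^i_f\sum_{e\in f}r_e.
\label{eq.agent}
\end{align}
Let $y=(b_e,\,r_e,\,p_j-1,\,p_i)$ be the vector of left-hand sides. The {\em market LCP} is obtained by setting $z=0$.

\begin{remark}
These are the systems NHAD-LCP$'$ and NHAD-LCP of \cite{GV}. In the original units the floor $p_j\ge1$ reads $p_j\ge c_j$,
and $r_e/\ell_e$ is their $\beta$ or $\gamma$. Any positive $c$ with $a_ec_k<c_j$ on all production arcs $(j,k)$, including
theirs, can serve in Lemma \ref{lem.units}. They also cut the infinite segments at lengths that no solution reaches, which
does not change the solutions.
\end{remark}

\begin{lemma}\label{lem.states}
Under $b_e=p_jx_e$ and $r_e=g_ex_e$, the solutions of the augmented LCP correspond one-to-one to the states $(p,x)$ and
numbers $z\ge0$ with
\begin{equation}\label{eq.short}
p_j-1\ \perp\ u_j\quad(j\in\CG),\qquad\qquad p_i\ \perp\ z-s_i\quad(i\in\CA).
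\end{equation}
\end{lemma}
\begin{proof}
In a solution $p_j\ge1$, so we may put $x_e=b_e/p_j$. Condition (\ref{eq.r}) gives $x_e\le\ell_e$ and
$r_e=r_ex_e/\ell_e$. Condition (\ref{eq.b}) gives $g_e\le r_e/\ell_e$ and $g_ex_e=r_ex_e/\ell_e$. Hence $g_ex_e=r_e\ge0$.
Moreover, $x_e<\ell_e$ forces $r_e=0$ and so $g_e\le0$. This proves (\ref{eq.opt}).

Conversely, in a state either $g_e>0$, $x_e=\ell_e$ and $r_e/\ell_e=g_e$, or else $g_e\le0$ and $r_e=g_ex_e=0$. In both
cases (\ref{eq.b}) and (\ref{eq.r}) hold.

Finally, $b_e+r_e=a_ep_vx_e$, so the right-hand sides of (\ref{eq.good}) and (\ref{eq.agent}) are $p_ju_j$ and $z-s_i$.
\end{proof}

\begin{lemma}\label{lem.surplus}
In every solution of the augmented LCP, $s_i=\min(z,m_i)$ and $0\le s_i\le W$ for all $i$. If $z>0$, then some good has
price $1$.
\end{lemma}
\begin{proof}
If $p_i>0$, then $z=s_i\le m_i$. If $p_i=0$, then agent $i$ buys nothing, so $m_i=s_i\le z$. Thus $s_i=\min(z,m_i)\ge0$.
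Unsold goods have price $1$, so (\ref{eq.money}) and (\ref{eq.mass}) give $\sum_is_i=\sum_ju_j\le W$. If $z>0$, then this
sum is positive, since some agent has positive income. Hence some good is unsold.
\end{proof}

\begin{theorem}\label{thm.lcp}
Let $\CM$ satisfy no production out of nothing, strong connectivity and enough demand. Up to scaling of the prices, the
solutions of the market LCP give exactly the equilibria of $\CM$.
\end{theorem}
\begin{proof}
A solution with $z=0$ has $s=0$ by Lemma \ref{lem.surplus}. It is thus a balanced state with $p\ne0$, and an equilibrium
by Lemma \ref{lem.char}. Conversely, an equilibrium gives a balanced state with $p\ne0$. Its prices are positive by Lemma
\ref{lem.key}, so $u=0$ by (\ref{eq.money}). After scaling so that all $p_j\ge1$, it satisfies (\ref{eq.short}) with $z=0$.
\end{proof}

\section{Algorithm}\label{sec.alg}
We run Lemke's algorithm on the augmented LCP, resolving degeneracy lexicographically. At $y=0$, the right-hand side of
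(\ref{eq.b}) is $1-a_e$ on production arcs and $1$ on consumption arcs. Those of (\ref{eq.r}) and (\ref{eq.good}) are $1$
and $W_j$. All of these are positive, and that of (\ref{eq.agent}) is $z-\sum_jw^i_j$. So the hypotheses of Appendix
\ref{sec.lemke} hold. The algorithm reaches $z=0$ unless there is a {\em secondary ray}, that is, a half-line of solutions
on which $z>0$ and $y$ is not identically zero.

\subsection{No secondary rays}

\begin{lemma}\label{lem.ray}
The augmented LCP has no secondary ray.
\end{lemma}
\begin{proof}
Take a half-line of solutions with $z>0$, parametrized linearly by $t\ge0$. Let $(p(t),x(t))$ be its states, where
$p(t)=p(0)+t\bar p$ and $\bar p\ge0$. By (\ref{eq.mass}) the amounts $x(t)$ are bounded. So, along some sequence
$t\to\infty$,
\[
\bigl(p(t)/t,\ x(t)\bigr)\ \longrightarrow\ (\bar p,\bar x).
\]
Conditions (\ref{eq.opt}) and $u\ge0$ survive both scaling the prices and taking limits. The surpluses of the scaled state
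lie in $[0,W/t]$ by Lemma \ref{lem.surplus}. Hence $(\bar p,\bar x)$ is a balanced state. By the same lemma, the cheapest
good of the scaled state has price $1/t$, so $\min_j\bar p_j=0$. Lemma \ref{lem.key} now gives $\bar p=0$.

So $p$ is constant on the half-line. Then $b$ and $r$ are bounded, hence constant too, and it must be $z$ that grows. For
large $t$ we have $z>W\ge s_i$, so all agents have price zero by (\ref{eq.short}). Every arc out of a most expensive good
$j$ then has negative margin, and is unused. Thus $u_j>0$, and so $p_j=1$. Therefore every good has price $1$ and no arc is
used. That is, $y=0$ on the half-line.
\end{proof}

Theorem \ref{thm.lcp}, Lemma \ref{lem.ray} and the Fact in Appendix \ref{sec.lemke} together give the main theorem.

\begin{theorem}\label{thm.alg}
Let $\CM$ be a market with SPLC utilities and SPLC production that satisfies no production out of nothing, strong
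connectivity and enough demand. Then Lemke's algorithm terminates with an equilibrium of $\CM$. In particular, $\CM$ has a
rational equilibrium, and computing an exact equilibrium of such a market is in PPAD.
\end{theorem}

\subsection{Oddness}
Let $N$ be the number of complementary pairs in (\ref{eq.b})--(\ref{eq.agent}). The right-hand sides of (\ref{eq.good})
and (\ref{eq.agent}) add up to $|\CA|z$, so $z\ge0$ follows from the other $2N$ inequalities. This dependence is the
inherent degeneracy that is set aside in \cite{GV}. Accordingly, call the augmented LCP {\em non-degenerate} if at most
$N+1$ of those $2N$ inequalities are tight at any solution.

\begin{theorem}\label{thm.odd}
If $\CM$ is as in Theorem \ref{thm.alg} and its augmented LCP is non-degenerate, then the number of equilibria of $\CM$, up
to scaling, is odd.
\end{theorem}
\begin{proof}
The solutions form a union of faces of a pointed polyhedron in $\R^{N+1}$. At a vertex that is a solution, exactly $N+1$
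inequalities are tight, and they are independent. So exactly one pair is tight on both sides. The solutions near the vertex
form two edges, one for each side that can be released. Thus the solution set is a finite union of edges, with two at each
vertex, and the number of unbounded edges is even. One of them is the primary ray $y=0$. By Lemma \ref{lem.ray}, all the
others lie in $z=0$.

The solutions with $z=0$ form disjoint half-lines, given by the states $(tp,x)$ with $t\ge1$. There is one for each balanced
state with $\min_{j\in\CG}p_j=1$. Each eventually runs along its own unbounded edge, and together they cover all the edges
in $z=0$. So the number of these states is odd. Distinct states give distinct equilibria: the states with given amounts and
given prices of goods form a convex set, which is finite and hence a single point.
\end{proof}

\appendix
\section{The Linear Complementarity Problem and Lemke's Algorithm}\label{sec.lemke}
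Let $M$ be a rational $N\times N$ matrix, and let $q$ and $d$ be rational vectors. Assume that $q\not\ge0$, that $d\ge0$,
and that $q_k>0$ whenever $d_k=0$. Consider the system
\[
z\ge0,\qquad\qquad y_k\ \perp\ (q+My+zd)_k\quad(k=1,\dots,N).
\]
Its solutions with $y=0$ form a half-line, the {\em primary ray}. A {\em secondary ray} is a half-line of solutions on which
$z>0$ and $y$ is not identically zero. Lemke's algorithm starts on the primary ray and moves along edges of the solution
set. When one side of a pair becomes tight, it releases the other side.

\begin{fact}[\cite{lemke,eaves71,todd}; see also \cite{CPS,AV}]
If the system has no secondary ray, then Lemke's algorithm with the lexicographic rule reaches a rational solution with
$z=0$ after finitely many pivots. For such systems, finding a solution with $z=0$ is in PPAD.
\end{fact}

We recall why no non-degeneracy assumption is needed. The lexicographic rule replaces $q$ by
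$q+(\varepsilon,\varepsilon^2,\dots,\varepsilon^N)$ for an infinitesimal $\varepsilon>0$. The perturbed system is
non-degenerate, so its solutions form paths and cycles. Each end of a path is a vertex with $z=0$ or an unbounded edge.

Now put $\varepsilon=0$. A vertex with $z=0$ becomes a solution with $z=0$. An unbounded edge becomes a half-line of
solutions. If this half-line does not start at $z=0$, then $z>0$ on all of it, and so $y=0$ on it by hypothesis. In that
case all right-hand sides are positive far along the half-line, and hence far along the perturbed edge. That edge is then
the perturbed primary ray.

So every end of a path, other than the starting one, yields a solution with $z=0$. A pivot takes polynomial time, and
Todd's determinant rule orients the paths locally. This gives membership in PPAD.

\end{document}
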